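# A short proof that equality in the free locally cartesian closed category is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellan, Clairambault and Dybjer proved that the contexts of extensional Martin-Löf type theory with one base type form the bifree locally cartesian closed category on one object, and that equality of arrows in this category is undecidable. We give a short direct proof of both statements. It uses no biequivalence, no splitting of fibrations and no pseudo-morphisms of models. It also proves undecidability for every presentation with computable composition, which answers a question of those authors.

## 1. Introduction

### Definitions and statement

A *dependent product* of arrows $Z\to Y\to X$ is an arrow $\pi:W\to X$ together with an arrow $\mathrm{ev}:W\times_XY\to Z$ over $Y$ such that, for every $V\to X$, transposition
$$\mathrm{Hom}_X(V,W)\to \mathrm{Hom}_Y(V\times_XY,Z),\qquad h\mapsto h^\dagger=\mathrm{ev}\circ(h\times_XY),$$
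is a bijection. A *locally cartesian closed category* (lccc) is a category with finite limits and dependent products. An *lcc functor* sends finite limits to limits and dependent products to dependent products.

An lccc $\mathcal C$ is *bifree on an object* $O$ if the following hold for every lccc $\mathcal D$.

* **(F1)** For every object $D$ of $\mathcal D$ there is an lcc functor $F:\mathcal C\to\mathcal D$ with $FO\cong D$.
* **(F2)** For all lcc functors $F,G:\mathcal C\to\mathcal D$, every isomorphism $FO\to GO$ is the $O$-component of exactly one natural transformation $F\Rightarrow G$.

This is the bi-initiality of [1], unfolded. In (F1) it makes no difference whether $\mathcal D$ is small or only locally small, since $D$ lies in a small full sub-lccc.

A *presentation* of a category is a surjection from a set of natural numbers, called codes, onto its arrows, together with an algorithm that computes a code of $g\circ f$ from codes of composable arrows $g,f$.

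Let $\mathcal T$ be the category of contexts of Martin-Löf type theory with extensional identity types, a unit type, $\Sigma$, $\Pi$ and a base type $o$. We recall it in §3. Its syntax is a presentation, because composition is a symbol of the calculus.

**Theorem.**

* **(A)** Every bifree lccc on one object has an object $Q$ such that, in every presentation, no algorithm decides whether two codes of arrows $Q\to Q$ denote the same arrow.
* **(B)** $\mathcal T$ is a bifree lccc on the context $O=1.o$.

In particular, equality of arrows in the bifree lccc $\mathcal T$ is undecidable.

### Previous results

Part (B), and undecidability for the syntactic presentation of $\mathcal T$, are due to Castellan, Clairambault and Dybjer [1]. They first show that the syntax is bi-initial among categories with families and pseudo-morphisms, by a rule-by-rule calculation with coherence isomorphisms. They then transport this along the Clairambault–Dybjer biequivalence [2], which corrects a theorem of Seely [3] using the Bénabou–Hofmann splitting [4]. Undecidability comes from encoding combinatory logic as a context. In [1, §5] they ask whether it holds for arbitrary recursive presentations.

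The later survey [5] follows the same route. There are other treatments of the biequivalence [6], of the interpretation in lcccs [7], and of the existence of free lcccs [8]. I know of no simpler proof of the theorem of [1], and of no earlier answer to its question.

### What is new

Part (A) is stronger than the undecidability statement of [1], and it follows in a few lines from (F1) alone. Some effectivity hypothesis is necessary, since the countably many arrows of $\mathcal T$ can be numbered bijectively.

For (B), the proof is new. We apply ordinary, strict initiality of the syntax to two models. Presheaves give (F1), and contexts equipped with an isomorphism $F\Gamma\cong G\Gamma$ give (F2). This replaces both the biequivalence of [2] and the coherence calculations of [1]. No result of either paper is assumed. Beyond elementary category theory, we use only the following.

**Markov–Post theorem** [9, 10]. There is a finitely presented monoid for which no algorithm decides whether two words denote the same element.

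The techniques have precedents. Internalising an equational theory and testing it in sets is the idea of [1, §2]; see [11] for a similar use of monoids. Lemma 1 is the usual partial-interpretation argument [12, 1]. Lemmas 2 and 3(a,b) go back to [3]. The presheaf model is standard [13], and is combined with the Yoneda embedding for related purposes in [14, 15]. The model in §5 is a form of gluing [16], patterned on the iso-inserters of two-dimensional monad theory [17]; see [18] for simply typed relatives.

## 2. Proof of (A)

Let $(\mathcal C,O)$ satisfy (F1), and let
$$M=\langle a_1,\dots,a_n\mid u_1=v_1,\dots,u_m=v_m\rangle$$
be any finitely presented monoid. We embed $M$ in an endomorphism monoid of $\mathcal C$.

The exponential $O^O$ is a monoid object under composition. So each word $w$ defines an arrow $(O^O)^n\to O^O$, written $f\mapsto w(f)$ on generalised elements. Let $R\rightarrowtail (O^O)^n$ be the joint equaliser of the pairs of arrows defined by $u_j$ and $v_j$. Put
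$$Q=R\times O,\qquad t_w:Q\to Q,\qquad t_w(f,x)=(f,\;w(f)(x)).$$
Then $t_{ww'}=t_w\circ t_{w'}$, the empty word gives the identity, and $t_{u_j}=t_{v_j}$. Hence $t$ is a homomorphism $M\to\mathrm{End}(Q)$.

By (F1) there is an lcc functor $H:\mathcal C\to\mathbf{Set}$ with $HO\cong M$. It preserves finite limits and exponentials, so it carries our construction to the same construction on the set $M$. There the equaliser contains the tuple $\ell$ of left multiplications by $a_1,\dots,a_n$, and
$$(Ht_w)(\ell,1)=(\ell,[w]).$$
Therefore $t_w=t_{w'}$ if and only if $[w]=[w']$ in $M$.

Now take $M$ from the Markov–Post theorem. Given a presentation, fix codes for $\mathrm{id}_Q,t_{a_1},\dots,t_{a_n}$. From these we can compute a code of $t_w$ for any word $w$. An algorithm for equality in $\mathrm{End}(Q)$ would thus solve the word problem of $M$. ∎

## 3. The type theory

### Models

A *category with families* has the following data. There is a category of contexts with a terminal object $1$; arrows into $1$ are written $!$. There are sets $\mathrm{Ty}(\Gamma)$ of types and $\mathrm{Tm}(\Gamma,A)$ of terms, regarded as pairwise disjoint, with strictly functorial substitution $A[\gamma]$, $a[\gamma]$ along arrows $\gamma:\Delta\to\Gamma$. Finally, each $A\in\mathrm{Ty}(\Gamma)$ has a projection $p:\Gamma.A\to\Gamma$ and a term $q$ of $A[p]$ such that $\delta\mapsto(p\delta,q[\delta])$ is a bijection
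$$\mathrm{Hom}(\Delta,\Gamma.A)\cong\{(\gamma,a)\mid \gamma:\Delta\to\Gamma,\ a\in\mathrm{Tm}(\Delta,A[\gamma])\}.$$
Its inverse is written $\langle\gamma,a\rangle$. We put
$$\bar a=\langle\mathrm{id},a\rangle,\qquad \gamma^+=\langle\gamma p,q\rangle:\Delta.A[\gamma]\to\Gamma.A.$$
Then $\mathrm{id}^+=\mathrm{id}$ and $(\gamma\delta)^+=\gamma^+\delta^+$.

A *model* is a category with families with the following structure, where $A\in\mathrm{Ty}(\Gamma)$ and $B\in\mathrm{Ty}(\Gamma.A)$.

* A type $o\in\mathrm{Ty}(1)$.
* A type $N_1\in\mathrm{Ty}(1)$ with a term $0$, such that in every context $0[!]$ is the only term of $N_1[!]$.
* Types $I(A,a,b)$ over $\Gamma$, for terms $a,b$ of $A$, and terms $r(a)$ of $I(A,a,a)$. If $c$ is a term of $I(A,a,b)$, then $a=b$ and $c=r(a)$.
* Types $\Sigma(A,B)$ over $\Gamma$. The operations $\mathrm{pair}$ and $(\mathrm{fst},\mathrm{snd})$ are inverse bijections between pairs $(a\in\mathrm{Tm}(\Gamma,A),\ b\in\mathrm{Tm}(\Gamma,B[\bar a]))$ and terms of $\Sigma(A,B)$.
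* Types $\Pi(A,B)$ over $\Gamma$, with $\lambda:\mathrm{Tm}(\Gamma.A,B)\to\mathrm{Tm}(\Gamma,\Pi(A,B))$ and application $\mathrm{app}(c,a)\in\mathrm{Tm}(\Gamma,B[\bar a])$. These satisfy $\mathrm{app}(\lambda b,a)=b[\bar a]$ and $\lambda(\mathrm{app}(c[p],q))=c$.

The operations in the last three items commute with substitution. For types this means
$$\begin{aligned}I(A,a,b)[\gamma]&=I(A[\gamma],a[\gamma],b[\gamma]),\\ \Sigma(A,B)[\gamma]&=\Sigma(A[\gamma],B[\gamma^+]),\\ \Pi(A,B)[\gamma]&=\Pi(A[\gamma],B[\gamma^+]).\end{aligned}\tag{$*$}$$
Write $c^\flat=\mathrm{app}(c[p],q)$. The laws make $\flat$ inverse to $\lambda$, and give $\mathrm{app}(c,a)=c^\flat[\bar a]$ and $c[\gamma]^\flat=c^\flat[\gamma^+]$.

A *strict morphism* of models preserves all the operations exactly.

### Syntax

The calculus of [1] is the equational logic of these operations. Raw expressions are built from the operation symbols. The symbols carry annotations, as in $p_A$ and $\lambda(A,b)$, which we suppress; an operation of a model takes the same arguments as its symbol. The judgments are
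$$\Gamma=\Gamma'\vdash,\qquad \Delta\vdash\gamma=\gamma':\Gamma,\qquad \Gamma\vdash A=A',\qquad \Gamma\vdash a=a':A.$$
An expression is *well formed* if it is derivably equal to itself. The rules say that:

1. equality is symmetric and transitive;
2. the contexts and types in a judgment may be replaced by equal ones;
3. each operation takes equal arguments of the required sorts to equal results;
4. the laws of a model hold.

Thus the well-formed expressions modulo derivable equality form a model $\mathcal T$.

(We read the rules of [1] with their evident misprints corrected. In particular, the uniqueness rule for $N_1$ is printed there only for the empty context. It is needed in all contexts, there as here, to obtain $1.N_1\cong1$.)

**Lemma 1.** For every model $\mathcal C$ there is exactly one strict morphism $\mathcal T\to\mathcal C$. Consequently every strict morphism $\mathcal C\to\mathcal T$ has a strict section.

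*Proof.* Evaluate raw expressions in $\mathcal C$ by structural recursion. The value of $\omega(e_1,\dots,e_k)$ is the operation $\omega$ applied to the values of the $e_i$, provided these exist and have the sorts that $\omega$ requires.

By induction on derivations, all expressions in a derivable judgment have values, and the judgment is true of those values. Indeed, each rule is either a property of equality or a clause in the definition of a model. So evaluation descends to $\mathcal T$, and it preserves the operations by construction. It is the only such map, because every element of $\mathcal T$ is built by the operations.

By uniqueness, any composite $\mathcal T\to\mathcal C\to\mathcal T$ of strict morphisms is the identity. ∎

### Type formers as universal constructions

**Lemma 2.** In every model:

* **(S)** $\Delta.A[\gamma]$, with the arrows $p$ and $\gamma^+$, is a pullback of $p:\Gamma.A\to\Gamma$ along $\gamma$.
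* **(N)** $1.N_1$ is terminal.
* **(I)** $p:\Gamma.I(A,a,b)\to\Gamma$ is an equaliser of $\bar a$ and $\bar b$.
* **(Σ)** There is an isomorphism $\chi:\Gamma.A.B\to\Gamma.\Sigma(A,B)$ over $\Gamma$ with $\chi\langle\langle\gamma,a\rangle,b\rangle=\langle\gamma,\mathrm{pair}(a,b)\rangle$.
* **(Π)** $p:\Gamma.\Pi(A,B)\to\Gamma$, with $\mathrm{ev}=\langle p^+,q^\flat\rangle$, is a dependent product of $\Gamma.A.B\to\Gamma.A\to\Gamma$. The transpose of $\langle\gamma,c\rangle$ is $\langle\gamma^+,c^\flat\rangle$.

*Proof.* For any type $C$, the lifts of $\gamma$ through $p:\Gamma.C\to\Gamma$ correspond naturally to the terms of $C[\gamma]$.

For (S), arrows into $\Delta.A[\gamma]$ and cones over the cospan both correspond to pairs consisting of an arrow $\delta$ into $\Delta$ and a term of $A[\gamma\delta]$. Statement (N) is the law for $N_1$. For (I), the type $I(A,a,b)[\gamma]$ has a term, necessarily unique, exactly when $a[\gamma]=b[\gamma]$, that is, when $\bar a\gamma=\bar b\gamma$.

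The formula in (Σ) defines a natural bijection of hom-sets, hence an isomorphism. For (Π), let $h=\langle\gamma,c\rangle$. Then
$$h^\dagger=\mathrm{ev}\circ h^+=\langle (ph)^+,q[h]^\flat\rangle=\langle\gamma^+,c^\flat\rangle,$$
and $\flat$ is a bijection from the terms of $\Pi(A,B)[\gamma]$ to those of $B[\gamma^+]$. ∎

Call a class $K$ of objects *closed* if it contains every limit of a finite diagram with objects in $K$, and every dependent product of arrows between objects of $K$. In particular, it contains the terminal objects and is closed under isomorphism.

**Lemma 3.**

* **(a)** Every arrow $f:\Delta\to\Gamma$ of $\mathcal T$ is isomorphic over $\Gamma$ to a projection $\Gamma.C\to\Gamma$.
* **(b)** $\mathcal T$ is an lccc, and strict morphisms out of $\mathcal T$ preserve finite limits and dependent products.
* **(c)** A closed class of objects of $\mathcal T$ that contains $O=1.o$ contains all objects.

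*Proof.* (a) Every context is isomorphic to one of the form $1.A$, by induction on its length. Indeed $1\cong1.N_1$, and an isomorphism $i:1.A\to\Theta$ gives $\Theta.B\cong1.A.B[i]\cong1.\Sigma(A,B[i])$.

So let $\Delta\cong1.A$ and $\Gamma\cong1.B$. By (S), $\Gamma.A[!]$ is a product $\Gamma\times\Delta$. The arrows $\mathrm{pr}_1$ and $f\circ\mathrm{pr}_2$ from it to $\Gamma\cong 1.B$ correspond to two terms $b,b'$ of $B[!]$. By (I), their equaliser is $\Gamma.A[!].I(B[!],b,b')$. The graph $(f,\mathrm{id}):\Delta\to\Gamma\times\Delta$ is also their equaliser. Hence $f$ is isomorphic over $\Gamma$ to a composite of two projections, and by (Σ) to a single one.

(b) By (a), every cospan is isomorphic to one as in (S). By (a) applied twice, every composable pair is isomorphic to one as in (Π). So all pullbacks and dependent products exist, and they are isomorphic to those of Lemma 2. Strict morphisms preserve these diagrams and the object $1$.

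(c) Let $K$ be the class. Take the contexts in $K$, all arrows between them, the types $A$ over $\Gamma\in K$ with $\Gamma.A\in K$, and all terms of those types. By Lemma 2 these are closed under all the operations, so they form a submodel of $\mathcal T$. By Lemma 1 its inclusion has a section, so it is all of $\mathcal T$. ∎

## 4. Proof of (F1)

Let $\mathcal D$ be a small lccc and $D$ an object of it. Let $y:\mathcal D\to\widehat{\mathcal D}$ be the Yoneda embedding into presheaves. We interpret the syntax in $\widehat{\mathcal D}$, where substitution is already strict, and show that the result is representable.

We recall the presheaf model. Contexts are presheaves $\Gamma$, and we identify $x\in\Gamma(d)$ with $x:yd\to\Gamma$. A type over $\Gamma$ is a presheaf $A$ on the category of elements of $\Gamma$. A term is a natural family $a(x)\in A(x)$. Substitution is precomposition: $A[\gamma](x)=A(\gamma x)$ and $a[\gamma](x)=a(\gamma x)$. Put
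$$\begin{aligned}
(\Gamma.A)(d)&=\{(x,u)\mid x\in\Gamma(d),\ u\in A(x)\},\\
N_1(x)&=\{\ast\},\\
I(A,a,b)(x)&=\{\ast\mid a(x)=b(x)\},\\
\Sigma(A,B)(x)&=\{(u,v)\mid u\in A(x),\ v\in B(x,u)\},\\
\Pi(A,B)(x)&=\mathrm{Tm}(yd.A[x],\,B[x^+]).
\end{aligned}$$
Restriction along $k:d'\to d$ is componentwise, except for $\Pi$, where it is substitution along $(yk)^+$. The operations on terms are pointwise, except that
$$(\lambda b)(x)=b[x^+],\qquad \mathrm{app}(c,a)(x)=c(x)(\mathrm{id}_d,a(x)).$$
The first law for $\Pi$ is immediate. The second is the naturality equation $c(xk)(\mathrm{id},u)=c(x)(k,u)$. The laws for $N_1$, $I$ and $\Sigma$ hold pointwise. Each type or term former depends at $x$ only on the restrictions of its arguments along $x$ or $x^+$, so it commutes with substitution.

Interpret $o$ as $yD$. Lemmas 1 and 3(b) give a functor $J:\mathcal T\to\widehat{\mathcal D}$ that preserves finite limits and dependent products, with $JO\cong yD$.

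The functor $y$ preserves finite limits. It also preserves dependent products. Indeed, the transposition map
$$\mathrm{Hom}_{yX}(V,yW)\to\mathrm{Hom}_{yY}(V\times_{yX}yY,\,yZ)$$
is bijective for representable $V$, both sides send colimits in $V$ to limits, and every presheaf is a colimit of representables.

Since $y$ is full and faithful, the representable presheaves therefore form a closed class. So the class of contexts $\Gamma$ with $J\Gamma$ representable is closed and contains $O$. By Lemma 3(c) it contains every context.

Hence $J\cong yF$ for a functor $F:\mathcal T\to\mathcal D$ with $FO\cong D$. It is an lcc functor, because $y$ is full and faithful and preserves pullbacks, so it reflects finite limits and dependent products. ∎

## 5. Proof of (F2)

Fix lcc functors $F,G:\mathcal T\to\mathcal D$ and an isomorphism $\alpha:FO\to GO$.

A *marking* of a context $\Gamma$ is an isomorphism $\varphi_\Gamma:F\Gamma\to G\Gamma$. An arrow $f:\Delta\to\Gamma$ between marked contexts is *good* if
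$$\varphi_\Gamma\circ Ff=Gf\circ\varphi_\Delta.$$
Identities, composites and inverses of good arrows are good. The equation also makes sense for non-invertible $\varphi$, and the uniqueness claims in the next lemma include that case.

**Lemma 4.**

* **(a)** Let $L$ be a limit of a finite diagram of marked contexts and good arrows. Exactly one arrow $FL\to GL$ makes the projections good, and it is a marking. An arrow from a marked context into $L$ is then good if and only if its composites with the projections are good.
* **(b)** Let $(\pi:W\to X,\mathrm{ev})$ be a dependent product of good arrows $Z\to Y\to X$. Exactly one arrow $FW\to GW$ makes $\pi$ and $\mathrm{ev}$ good, where $W\times_XY$ carries the induced arrow between pullbacks. It is a marking. For good $V\to X$, an arrow $h:V\to W$ over $X$ is then good if and only if $h^\dagger$ is good, where $V\times_XY$ is marked by (a).

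*Proof.* Use the given markings to identify the images of the given diagram under $F$ and $G$. Then $FL$ and $GL$ are limits of the same diagram, and $FW$ and $GW$ are dependent products of the same pair. In each case the stated condition defines the unique comparison arrow, which is invertible.

An arrow $h$ from $V$ is good when the arrows $\varphi\circ Fh$ and $Gh\circ\varphi_V$ agree. In (a) this can be tested on projections. In (b) both arrows lie over the same arrow to $GX$, so it can be tested on their transposes. These are $\varphi_Z\circ F(h^\dagger)$ and $G(h^\dagger)\circ\varphi_{V\times_XY}$. ∎

Define $\mathcal E$ as follows.

* Its contexts are the marked contexts, and its arrows are the good arrows.
* A type over a marked $\Gamma$ is a type $A\in\mathrm{Ty}(\Gamma)$ with a marking of $\Gamma.A$ that makes $p$ good.
* The terms of this type are the *good terms* of $A$, meaning those $a$ for which $\bar a$ is good.

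**Lemma 5.** $\mathcal E$ is a model in which $1.o$ is marked by $\alpha$, and forgetting markings is a strict morphism $\mathcal E\to\mathcal T$.

*Proof.* We use the operations of $\mathcal T$. We must supply markings, check that the operations preserve goodness, and check the equations between marked types. The laws for arrows and terms are then inherited from $\mathcal T$.

*Substitution.* Mark $1$ as a terminal object and $\Delta.A[\gamma]$ as the pullback (S), using Lemma 4(a). Since $\mathrm{id}^+=\mathrm{id}$ and $(\gamma\delta)^+=\gamma^+\delta^+$, uniqueness gives $A[\mathrm{id}]=A$ and $A[\gamma\delta]=A[\gamma][\delta]$ as marked types.

Let $\gamma$ be good and let $a$ be a term of $A[\gamma]$. The two projections of $\bar a$ are $\mathrm{id}$ and $\langle\gamma,a\rangle$. Therefore
$$a\text{ is good}\iff\langle\gamma,a\rangle\text{ is good}.\tag{1}$$
Thus $q$ is good, because $\langle p,q\rangle=\mathrm{id}$. Substitution preserves good terms, because $\langle\gamma,a[\gamma]\rangle=\bar a\gamma$. So $\mathcal E$ is a category with families.

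*Type formers.* Mark $1.o$ by $\alpha$. Using Lemmas 2 and 4, mark $1.N_1$ as a terminal object, $\Gamma.I(A,a,b)$ as an equaliser, and $\Gamma.\Pi(A,B)$ as a dependent product. Mark $\Gamma.\Sigma(A,B)$ so that $\chi$ is good. In each case $p$ is good. For every good $\gamma$ we claim:

* **(2)** Every term of $N_1[\gamma]$ or of $I(A,a,b)[\gamma]$ is good.
* **(3)** A term $\mathrm{pair}(a,b)$ of $\Sigma(A,B)[\gamma]$ is good if and only if $a$ is a good term of $A[\gamma]$ and $b$ is a good term of $B[\langle\gamma,a\rangle]$.
* **(4)** A term $c$ of $\Pi(A,B)[\gamma]$ is good if and only if $c^\flat$ is a good term of $B[\gamma^+]$.

To see this, translate terms into arrows by (1). Then (2) is Lemma 4(a). Claim (3) follows from $\langle\gamma,\mathrm{pair}(a,b)\rangle=\chi\langle\langle\gamma,a\rangle,b\rangle$, since $\chi$ and $\chi^{-1}$ are good. Claim (4) is Lemma 4(b), since $\langle\gamma,c\rangle^\dagger=\langle\gamma^+,c^\flat\rangle$.

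Taking $\gamma=\mathrm{id}$ shows that $0$, $r$, $\mathrm{pair}$, $\mathrm{fst}$, $\mathrm{snd}$, $\lambda$ and $\flat$ produce good terms from good terms. So does $\mathrm{app}(c,a)=c^\flat[\bar a]$.

*The equations $(*)$.* Two markings $\varphi,\varphi'$ of a type $C$ over a marked context $\Delta$ coincide if, for every good $\delta$, they make the same terms of $C[\delta]$ good. Indeed, take $\delta=p:(\Delta.C,\varphi)\to\Delta$. The term $q$ is good for $\varphi$, hence for $\varphi'$. By (1), the identity $\langle p,q\rangle:(\Delta.C,\varphi)\to(\Delta.C,\varphi')$ is good, which says $\varphi=\varphi'$.

Apply this test to the two sides of each equation in $(*)$.

* For $I$, by (2), all terms are good on both sides.
* For $\Sigma$, by (3), both sides require $a$ to be good in $A[\gamma\delta]=A[\gamma][\delta]$ and $b$ to be good in $B[\langle\gamma\delta,a\rangle]=B[\gamma^+][\langle\delta,a\rangle]$.
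* For $\Pi$, by (4), both sides require $c^\flat$ to be good in $B[(\gamma\delta)^+]=B[\gamma^+][\delta^+]$. ∎

**Existence.** By Lemma 1, the morphism $\mathcal E\to\mathcal T$ has a strict section. It assigns to each context $\Gamma$ a marking $\varphi_\Gamma$ such that every arrow is good and $\varphi_O=\alpha$. This is a natural isomorphism $\varphi:F\Rightarrow G$ extending $\alpha$.

**Uniqueness.** Let $\beta:F\Rightarrow G$ be any natural transformation with $\beta_O=\alpha$. Naturality says that every arrow is good for $\beta$. In particular, the component of $\beta$ at a pullback is the induced arrow between pullbacks. By the uniqueness claims of Lemma 4, the class $\{\Gamma\mid\beta_\Gamma=\varphi_\Gamma\}$ is closed. It contains $O$, so $\beta=\varphi$ by Lemma 3(c).

This proves (F2). Together with Lemma 3(b) and §4 it gives (B), and the proof of the Theorem is complete. ∎
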